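\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cN}{{\cal N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\qed}{\hfill$\Box$\bigskip}

\title{The total mass of a conditioned Dawson-Watanabe process determines its mutation matrix and its habitat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multitype Dawson-Watanabe process, killed at the boundary of a bounded habitat, is observed only through its total mass, summed over all positions and all types. In the irreducible subcritical case we condition it on remote survival. We show that one trajectory of this real-valued process almost surely determines the mutation matrix up to lumping of types, and the habitat up to a rigid motion. The second statement holds for all Lipschitz habitats in dimension at most three, all simply connected planar habitats, and polytopes in any dimension. It fails for two convex habitats in dimension sixteen. These results follow from a necessary and sufficient condition for two critical or subcritical superprocesses, on general state spaces, to have total masses with the same law.
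\end{abstract}
\bigskip

\noindent
AMS 2020 Subject Classifications: 60J68, 60J80, 35R30, 53C12.\\
KEY-WORDS: multitype Dawson-Watanabe process; Feller diffusion; remote survival; total mass; identifiability; lumping; inverse problem.

\section*{Introduction}

This paper asks what can be learned about a branching population when nothing but its size is recorded. The individuals diffuse in a habitat $\Omega$, die at its boundary, and change type according to a mutation matrix $D$. The observer sees the total mass $Z_t$. Positions, types and genealogy are hidden. A subcritical population disappears quickly, so a long record is modelled by conditioning on {\bf remote survival}.

This conditioning is due to Lamperti and Ney \cite{LN} for Galton-Watson processes. It was carried over to superprocesses in \cite{RR} and \cite{EP}. Champagnat and Roelly \cite{CR} constructed the conditioned multitype process. For an irreducible subcritical $D$, they proved that the masses of the types converge in law to a limit which forgets the initial condition. Spatially dependent models are treated in \cite{DH} and \cite{LRSS}. These works go from the model to its long time behavior. We go in the opposite direction, and prove that this behavior retains {\bf the whole model}, up to the obvious symmetries, even when only the scalar process $Z$ is kept. One conditioned trajectory determines $D$ up to lumping of types. In dimension at most three it also determines $\Omega$ up to a rigid motion (Theorem~\ref{thm:habitat}).

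Linear information is not sufficient for this. With $k$ types and no boundary, the curve $t\mapsto\EE Z_t$ is described by $2k$ numbers, whereas $D$ has $k^2$ entries. For the habitat, the classical linear question is that of Kac \cite{Kac}, and its answer is negative already for planar polygons \cite{GWW}. Our theorem covers all polygons.

We know of no earlier result of this kind for superprocesses. Inference from aggregate counts is studied in \cite{BMW} for a model with two age classes. Gross \cite{Gr} reconstructs a subset of a torus from the times that a Brownian path spends in it. The closest results belong to inverse problems, where it is known since \cite{KLU} that a nonlinearity can help. Tzou \cite{Tz} recovers a Riemannian manifold from nonlinear waves observed at one point; see also \cite{ST}, and \cite{HLYZ} for a single well-chosen source. These works use sources that vary in space. The law of $Z$ corresponds to a semilinear heat equation with one scalar output and with sources that are \emph{constant in space and in type}.

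We borrow several ideas. Comparing two systems through the states that they reach together comes from realization theory \cite{Su}. Producing new control directions by large and fast inputs is the saturation method of \cite{JK}, \cite{AS} and \cite{GHM}. The boundary estimate in Lemma~\ref{lem:hyp} is a removable singularity result at a critical exponent, in the spirit of \cite{MV}. The geometric argument adapts ideas on algebras stable under the Laplacian \cite{MR} and on one-dimensional metric foliations \cite{GG}. The counterexample uses the Clifford systems of \cite{FKM} and \cite{Ra}.

The paper is organized as follows. The first section describes the model. In the second, we obtain the long time behavior of the conditioned total mass, and we show that the law of $Z$ is a complete invariant of the motion seen through its growth rate and its lifetime (Theorem~\ref{thm:main}). The third section applies this to multitype processes in a bounded habitat. The last one gives two habitats in $\RR^{16}$ that cannot be told apart.

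\section{The model}
\label{sec:model}

Let $E$ be a locally compact separable metric space. We write $C_b$ for the bounded continuous functions on $E$, with the supremum norm $\|\cdot\|$, and $C_b^+$ for the non-negative ones. We put $\la m,f\ra=\int f\,dm$. A sequence in $C_b$ converges \emph{bp} if it is uniformly bounded and converges pointwise to an element of $C_b$. The constants $C$ may change from line to line.

The motion is a Borel right Markov process $Y$ on $E$, with lifetime $\tau$, expectation ${\bf E}_x$ and semigroup $S_t$. The growth rate is a function $V\in C_b$. The mean semigroup is
$$
P_tf(x)={\bf E}_x\big[e^{\int_0^tV(Y_s)ds}f(Y_t);\,t<\tau\big].
$$
The Dawson-Watanabe (DW) process $X$ started from a finite measure $m$ has law $\PP_m$, characterized by $\EE_m\,e^{-\la X_t,u\ra}=e^{-\la m,U_tu\ra}$ for $u\in C_b^+$, where
\begin{equation}
\label{eq:U}
U_tu=S_tu+\int_0^tS_{t-s}\big(V\,U_su-(U_su)^2\big)\,ds
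\end{equation}
(see \cite{Li}). We have fixed the branching variance to $2$; any other constant is obtained by multiplying $X$ by a constant. The \emph{total mass} is $Z_t=\la X_t,1\ra$. Equality in law always refers to finite-dimensional distributions.

We use the following standard facts. Bounded solutions of equations like (\ref{eq:U}) obey the comparison principle and depend holomorphically on their initial value. On $C_b^+$, the map $U_t$ is monotone and subadditive, and
\begin{equation}
\label{eq:basic}
|U_tu-U_tu'|\leq P_t|u-u'|,\qquad 0\leq U_tu\leq\max(\|u\|,\|V\|).
\end{equation}

Our hypotheses are taken from the following list.
\begin{description}
\item[\textmd{(H1)}] $S_t$ preserves $C_b$, and $S_tf\to f$ locally uniformly as $t\downarrow0$ for $f\in C_b$. The map $t\mapsto S_t$ is real-analytic on $(0,\infty)$ in operator norm.
\item[\textmd{(H2)}] Let $h_\delta:=(1-S_\delta1)/\delta$. For each $t>0$, $U_th_\delta\to0$ pointwise as $\delta\downarrow0$.
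\item[\textmd{(H3)}] $U_t1\to0$ pointwise as $t\to\infty$.
\item[\textmd{(H4)}] There are $\lambda,\gamma>0$, a positive $\phi\in C_b$ and a finite measure $\eta$ with $\la\eta,\phi\ra=1$, such that $\|e^{\lambda t}P_tf-\la\eta,f\ra\phi\|\leq Ce^{-\gamma t}\|f\|$.
\end{description}
Hypothesis (H2) is trivial if $\tau=\infty$. It says that $\tau$ is of boundary type; killing at a bounded rate is to be included in $V$. Hypothesis (H3) expresses that the process is critical or subcritical, and it follows from (H4). Under (H4) we have $P_t\phi=e^{-\lambda t}\phi$ and $\eta P_t=e^{-\lambda t}\eta$, and for $m\neq0$ we define
\begin{equation}
\label{eq:Pstar}
\PP_m^*\big|_{{\cal F}_t}=e^{\lambda t}\,\frac{\la X_t,\phi\ra}{\la m,\phi\ra}\;\PP_m\big|_{{\cal F}_t}.
\end{equation}
This is the $h$-process which describes the conditioning on remote survival in \cite{CR}, \cite{DH} and \cite{LRSS}.

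\medskip
Our main example is the \emph{multitype DW process in a habitat}. Let $\Omega\subset\RR^d$ be a bounded connected open set, and let $\rho(x)$ be the distance from $x$ to $\partial\Omega$. Let $Q_t$ be the semigroup of the Brownian motion $B$ with generator $\Delta$, killed when it leaves $\Omega$. The \emph{mutation matrix} $D$ is a $k\times k$ matrix with non-negative off-diagonal entries. We take
$$
E=\Omega\times\{1,\ldots,k\},\quad V=D{\bf 1},\quad L=D-{\rm diag}(V),\quad S_t=Q_t\otimes e^{tL}.
$$
Then (\ref{eq:U}) is the system $\partial_tu_i=\Delta u_i+(Du)_i-u_i^2$ with zero boundary values. Let $\mu$ be the largest real eigenvalue of $D$. Let $\lambda_1$ be the first Dirichlet eigenvalue of $-\Delta$, with positive eigenfunction $\phi_\Omega$ normalized in $L^2$. The model is \emph{critical} if $\mu=\lambda_1$ and \emph{subcritical} if $\mu<\lambda_1$.

We also allow the model \emph{without habitat}, where $\Omega$ is a point, $Q_t$ is the identity and $\lambda_1=0$. It is the multitype Feller diffusion, that is, the vector of masses of the process of \cite{CR}.

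\begin{dfn}
The habitat $\Omega$ is \emph{thick} if there is $\kappa>0$ such that ${\bf P}_x(\tau\leq\rho(x)^2)\geq\kappa$ for all $x\in\Omega$. A \emph{flat face} is a piece of $\partial\Omega$ near which $\Omega$ coincides with an open half-space.
\end{dfn}
Lipschitz domains, convex domains and polytopes are thick, by the exterior cone condition. So are all bounded simply connected planar domains. Indeed, with a fixed positive probability $B$ draws a loop around the closed disc of center $x$ and radius $\rho(x)$ before time $\rho(x)^2$, and such a loop cannot lie in $\Omega$.

\begin{dfn}
A partition of the types is a \emph{lumping} of $D$ if, for any two classes $I$ and $J$, the sum $\sum_{j\in J}d_{ij}$ is the same for all $i\in I$. These sums form the \emph{lumped matrix}. The lumped matrix of the coarsest lumping, up to the order of the classes, is the \emph{reduced form} of $D$.
\end{dfn}
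This is the notion of \cite{KS}. A partition is a lumping if and only if $D$ preserves the algebra of vectors that are constant on its classes. The coarsest lumping therefore exists, and corresponds to the smallest $D$-stable subalgebra of $\RR^k$ containing ${\bf 1}$. A matrix with distinct row sums is its own reduced form. Since $U_t$ preserves the functions that are constant on classes, merging the types of each class gives a DW process with the lumped matrix and the same total mass. So the reduced form is the most that $Z$ can reveal.

\section{The information contained in the total mass}
\label{sec:general}

\subsection{Long time behavior of the conditioned total mass}

To treat $\PP_m$ and $\PP_m^*$ together, we work with pairs $(u,v)\in C_b^+\times C_b$. For $a,t\geq0$ we set
$$
T_a(u,v)=(u+a,v),\qquad \hat U_t(u,v)=(u_t,v_t):=\big(U_tu,\;e^{\lambda t}\,U_t'(u)v\big),
$$
where $U_t'(u)$ is the derivative at $u$. By the Feynman-Kac formula,
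\begin{equation}
\label{eq:FK}
v_t(x)=e^{\lambda t}\,{\bf E}_x\Big[v(Y_t)\exp\int_0^t(V-2u_{t-s})(Y_s)\,ds;\;t<\tau\Big].
\end{equation}
A \emph{word} is a finite composition of maps $T_a$ and $\hat U_t$. By (\ref{eq:basic}) and (\ref{eq:FK}), words are bp-continuous. They are real-analytic near each point of $C_b^+\times C_b$, and linear in $v$.

To a functional $F=\exp(-\sum_{i=1}^na_iZ_{t_i})$, with $a_i\geq0$ and $0\leq t_1\leq\dots\leq t_n$, we attach the word $\omega_F=\hat U_{t_1}T_{a_1}\hat U_{t_2-t_1}\cdots T_{a_n}$. Let $(u,v)=\omega_F(0,\phi)$. The Markov property gives the first formula below. The second follows by differentiating $\EE_m(Fe^{-\varepsilon\la X_{t_n},\phi\ra})$ at $\varepsilon=0$:
\begin{equation}
\label{eq:laplace}
\EE_mF=e^{-\la m,u\ra},\qquad\EE_m^*F=\frac{\la m,v\ra}{\la m,\phi\ra}\,e^{-\la m,u\ra}.
\end{equation}
The first formula involves neither $\lambda$ nor $v$, and does not require (H4).

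\begin{prop}
\label{prop:long}
Assume \textup{(H1)} and \textup{(H4)}.
\begin{description}
\item[\textmd{(a)}] There is a function $\Gamma$ such that $\hat U_t(u,v)\to(0,\Gamma(u,v)\phi)$ exponentially fast in norm. It is bp-continuous, linear in $v$, and real-analytic near each point of $C_b^+\times C_b$. Moreover $\Gamma(0,v)=\la\eta,v\ra$.
\item[\textmd{(b)}] Under $\PP_m^*$, the process $Z_{t+\cdot}$ converges in law as $t\to\infty$ to a stationary process $Z^\infty$, which does not depend on $m$. For $F$ as above,
$$
\lim_{N\to\infty}\frac1N\sum_{j<N}F(Z_{j+\cdot})=\EE F(Z^\infty)=\Gamma(\omega_F(0,\phi))\qquad\PP_m^*\mbox{-a.s.}
$$
\end{description}
\end{prop}

\paragraph{Proof}
By (\ref{eq:basic}) and (H4), $\|U_tu-U_tu'\|\leq Ce^{-\lambda t}\|u-u'\|$. Then (\ref{eq:FK}) shows that $\|v_t\|\leq C\|v\|$, and that $\hat U_t$ is Lipschitz on bounded sets, uniformly in $t$. Comparing $\hat U_t(u_t,v_t)$ with $\hat U_t(0,v_t)=(0,e^{\lambda t}P_tv_t)$, we find that $v_{2t}-\la\eta,v_t\ra\phi$ is exponentially small. Moreover $\la\eta,v_t\ra$ converges exponentially fast to
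$$
\Gamma(u,v):=\la\eta,v\ra-2\int_0^\infty\la\eta,u_sv_s\ra\,ds .
$$
This gives (a), except for the analyticity. For complex $u$ of small norm, the equation $u_t=P_tu-\int_0^tP_{t-s}u_s^2\,ds$ is solved by a contraction for the norm $\sup_te^{\lambda t}\|u_t\|$. Hence $\Phi(u)=\la\eta,u\ra-\int_0^\infty e^{\lambda s}\la\eta,u_s^2\ra ds$ is holomorphic near $0$, and there $\Gamma(u,v)=\Phi'(u)v$. The identity $\Gamma=\Gamma\circ\hat U_t$, with $t$ large, gives the analyticity at the other points.

Let $F_t=F(Z_{t+\cdot})$ and $\Gamma_F=\Gamma(\omega_F(0,\phi))$. By (\ref{eq:laplace}) and (a), $\EE^*_mF_t\to\Gamma_F$. Since $\Gamma_F$ is continuous in $(a_i)$ and equals $1$ at $0$, the convergence in law follows. For $l-j\geq t_n$, the word attached to $F_jF_l$ is $\hat U_j\,\omega_F\,\hat U_{l-j-t_n}\,\omega_F$. By (a), the Lipschitz bound and the linearity in $v$,
$$
\EE_m^*(F_jF_l)=\Gamma_F\,\EE_m^*F_j+O(e^{-\gamma'(l-j)})
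$$
for some $\gamma'>0$. So the averages in (b) have variance $O(1/N)$. They converge a.s.\ along the squares by the Borel-Cantelli lemma, hence along all integers because $0\leq F\leq1$.\qed

The number $\Gamma_F$ is continuous in all the parameters of $F$, so countably many $F$ suffice. Thus one trajectory of $Z$ under $\PP_m^*$ almost surely determines the law of $Z^\infty$.

\subsection{The law of the total mass as a complete invariant}

Consider two models, the second one carrying tildes. We place them side by side on the disjoint union $E\sqcup\tilde E$. From now on $C_b$, $S_t$, $V$, $U_t$ and $\phi$ refer to this union, and $\lambda$ is the function equal to $\lambda$ on $E$ and to $\tilde\lambda$ on $\tilde E$.

\begin{dfn}
We denote by $\cA$ the smallest subalgebra of $C_b$ that contains $1$ and $V$, is stable under all $S_t$, and is closed under bp-limits.
\end{dfn}
Only the motion and the growth rate enter this definition. It extends the coarsest lumping to a general state space.

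\begin{thm}
\label{thm:main}
Assume that both models satisfy \textup{(H1)--(H3)}.
\begin{description}
\item[\textmd{(a)}] The total masses under $\PP_m$ and $\tilde\PP_{\tilde m}$ have the same law if and only if
$$
\la m,f\ra=\la\tilde m,f\ra\quad\mbox{for all }f\in\cA.
$$
\item[\textmd{(b)}] Assume also \textup{(H4)}. If $Z^\infty$ and $\tilde Z^\infty$ have the same law, then
$$
\la\eta,\phi f\ra=\la\tilde\eta,\phi f\ra\quad\mbox{for all }f\in\cA.
$$
If they do not, the laws of the total masses under $\PP_m^*$ and $\tilde\PP^*_{\tilde m}$ are mutually singular, for all non-zero $m$ and $\tilde m$.
\end{description}
\end{thm}

\paragraph{Proof of Theorem~\ref{thm:main}}
The singularity in (b) follows from Proposition~\ref{prop:long}~(b).

The condition in (a) is sufficient. Indeed, if $u\in\cA\cap C_b^+$, the Picard iterates of (\ref{eq:U}) belong to $\cA$: by (H1) the integrands are bounded and norm-continuous on $(0,t)$, so the integrals are limits of Riemann sums. Thus $U_tu\in\cA$, and we conclude by (\ref{eq:laplace}).

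Assume now that the laws are equal, in (a) or in (b). In case (a), we put $\lambda=0$, $v^0=0$ and $G(u,v)=\la m,u\ra-\la\tilde m,u\ra$. In case (b), we put $v^0=\phi$ and $G=\Gamma-\tilde\Gamma$, each term being evaluated on its own component. In both cases
\begin{equation}
\label{eq:start}
G\circ\omega(0,v^0)=0\quad\mbox{for every word }\omega.
\end{equation}
We call $(u,v)\in C_b\times C_b$ \emph{null} if $G\circ\omega(u+a,v)=0$ for every word $\omega$ and all large constants $a$. By analyticity in $a$, this then holds as soon as $u+a\geq0$. Let $\cN$ be the set of null pairs. It contains $(0,v^0)$, and the properties of words and of $G$ give:
\begin{description}
\item[\textmd{(N1)}] $\cN$ is closed under bp-limits;
\item[\textmd{(N2)}] a real-analytic curve in $C_b\times C_b$ that has a non-trivial arc in $\cN$ lies in $\cN$;
\item[\textmd{(N3)}] if $(u,v)\in\cN$, then $(u+a,sv)\in\cN$ for all real $a$ and $s$; if moreover $u\geq0$, then $\hat U_t(u,v)\in\cN$.
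\end{description}

The difficulty is that $U_t$ mixes motion and branching, while we can only add constants. The next lemma separates the two effects. Its proof is given after the present one. We set
$$
b:=V/2,\qquad\psi_t:=S_tb-b+\int_0^tS_s(b^2)\,ds .
$$

\begin{lem}
\label{lem:ops}
If $(b+w,v)$ is null, so are the following pairs:
\begin{description}
\item[\textmd{(i)}] $(b+\theta w,\;v)$, for $\theta\in\RR$;
\item[\textmd{(ii)}] $\displaystyle\Big(b+\frac{w}{1+\varepsilon w},\;\frac{v}{(1+\varepsilon w)^2}\Big)$, for $|\varepsilon|\,\|w\|<1$;
\item[\textmd{(iii)}] $(b+S_tw+s\psi_t,\;e^{\lambda t}S_tv)$, for $t>0$ and $s\in\RR$.
\end{description}
\end{lem}

Let $\cH$ be the set of $h\in C_b$ such that $(u+sh,v)$ is null whenever $(u,v)$ is null and $s\in\RR$. It is a bp-closed vector space containing $1$. We prove that $\cA\subset\cH$. In the first two steps, $(b+w,v)$ is an arbitrary null pair.

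\medskip\noindent\underline{$\cH$ is an algebra.}
Let $h\in\cH$ and $s\in\RR$, and let $K$ be large. We add $Kh$, apply (ii) with $\varepsilon=-s/K^2$, and subtract $Kh$. The result is a null pair of the form
$$
\big(b+w+sh^2+O(1/K),\;v+O(1/K)\big).
$$
Letting $K\to\infty$ gives $h^2\in\cH$. Products follow by polarization.

\medskip\noindent\underline{$\cH$ is stable under $S_r$ and contains $\psi_r$.}
Let $h\in\cH$ and $0<r<t$. We apply (iii) for the time $t-r$ with coefficient $0$, add $sh$, and apply (iii) for the time $r$ with coefficient $s'$. This shows that
$$
\big(b+S_tw+sS_rh+s'\psi_r,\;e^{\lambda t}S_tv\big)\in\cN .
$$
By (H1) this pair is analytic in $r\in(0,\infty)$, so by (N2) it is null for every $r>0$. We fix $r$ and let $t\downarrow0$. By (N1), $S_rh$ and $\psi_r$ belong to $\cH$.

\medskip\noindent\underline{$\cH$ contains $V$.}
Let $K\geq\|b\|$ and $w_t=U_t(b+K)-b$. Since $Vu-u^2=b^2-(u-b)^2$,
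$$
w_{t+r}=S_rw_t+\psi_r-\int_0^rS_{r-s}(w_{t+s}^2)\,ds,\qquad w_0=K .
$$
The family $(w_t)$ is bounded by (\ref{eq:basic}). Picard iteration on successive short intervals, together with the first two steps, gives $w_t\in\cH$ for all $t$. By (H3) and subadditivity, $w_t\to-b$ bp. Thus $V\in\cH$, and $\cA\subset\cH$.

\medskip
In case (a), $(f,0)$ is therefore null for each $f\in\cA$. This gives $G(f,0)=0$ for $f\geq0$, and then for all $f\in\cA$ by linearity.

In case (b), $(b+f,\phi)$ is null for $f\in\cA$. We apply (ii) with $\varepsilon$ small, and subtract $b+f/(1+\varepsilon f)$, which belongs to $\cA$. We find that $(0,\phi(1+\varepsilon f)^{-2})$ is null. By Proposition~\ref{prop:long}~(a),
$$
\la\eta,\phi(1+\varepsilon f)^{-2}\ra=\la\tilde\eta,\phi(1+\varepsilon f)^{-2}\ra .
$$
Differentiating at $\varepsilon=0$ ends the proof.\qed

For Lemma~\ref{lem:ops} we need two approximation results, which are proved at the end of the section. Let $R(x,y)$ be a polynomial of degree at most two in $y$, with coefficients in $C_b$. We write $\sigma_s$ for the pointwise flow of $\dot y=R(x,y)$. We write $U_t^R$ for the flow of (\ref{eq:U}) with $R$ added to the nonlinearity, and $\hat U_t^R(u,v)=(U^R_tu,e^{\lambda t}(U_t^R)'(u)v)$.

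\begin{lem}
\label{lem:approx}
\begin{description}
\item[\textmd{(i)}] Suppose that, as $\delta\downarrow0$, $w^\delta\to w$ and the coefficients of $R^\delta$ converge to those of $R$, in norm. Suppose that
$$
y^\delta_s=S_{\delta s}w^\delta+\int_0^sS_{\delta(s-r)}R^\delta(\cdot,y_r^\delta)\,dr,\qquad0\leq s\leq1,
$$
and that $y^\delta_s$ and $\sigma_sw$ are uniformly bounded. Then $y_s^\delta\to\sigma_sw$, locally uniformly in $(s,x)$.
\item[\textmd{(ii)}] For each $K$ there is $t_0>0$ such that, for $\|u\|\leq K$ and $t\leq t_0$, $(\sigma_{t/n}U_{t/n})^nu\to U_t^Ru$ bp. The derivatives in any direction $v$ also converge bp.
\end{description}
\end{lem}

\paragraph{Proof of Lemma~\ref{lem:ops}}\mbox{}

\textbf{(i)} By (N2) and (N3), we may assume that $\theta>1$ and $u:=b+w\geq0$. Let $\delta$ be small and let $a=(\log\theta)/(2\delta)$. We are going to subtract $a$, run the equation with the constant source $a^2$ for the time $\delta$, and add $a$. Probabilistically, this is the Girsanov weight that would multiply a driftless Feller diffusion by $\theta$ in time $\delta$.

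Take $R=a^2$. The function $y_t=U_t^R(u-a)+a$ solves
$$
y_t=S_tu+a(1-S_t1)+\int_0^tS_{t-s}\big(2a(y_s-b)+Vy_s-y_s^2\big)\,ds .
$$
Let $z_t$ solve the same equation without the term $a(1-S_t1)$. As $2a\delta=\log\theta$, Gronwall's lemma shows that $z$ exists on $[0,\delta]$ for small $\delta$, with a bound independent of $\delta$. By Lemma~\ref{lem:approx}~(i), $z_\delta\to b+\theta w$ bp.

As long as $y$ exists, the difference $e=y-z$ solves a linear equation, and
$$
e_t(x)=a\,{\bf E}_x\Big[\exp\int_0^\tau(2a+V-y_{t-s}-z_{t-s})(Y_s)\,ds;\;\tau\leq t\Big].
$$
Hence $e\geq0$. So $y\geq z\geq-C$, and the exponential is bounded. Therefore $y$ exists on $[0,\delta]$ and
\begin{equation}
\label{eq:layer}
0\leq e_t\leq Ca(1-S_t1),\qquad\mbox{in particular}\quad 0\leq e_\delta\leq Ch_\delta .
\end{equation}
The second component of $\hat U^R_\delta(u-a,v)$ is
$$
v^\delta(x)=\theta e^{\lambda\delta}\,{\bf E}_x\Big[v(Y_\delta)\exp\int_0^\delta(V-2y_{\delta-s})(Y_s)\,ds;\;\delta<\tau\Big].
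$$
By (\ref{eq:layer}), $\int_0^\delta S_se_{\delta-s}\,ds\leq C(1-S_\delta1)$, which tends to $0$ pointwise. Thus $v^\delta\to\theta v$ bp.

We claim that $(y_\delta,v^\delta)$ is null. For $s\geq0$, the pair $\hat U_\delta^R(u+s,v)$ is null, by (N1), (N3) and Lemma~\ref{lem:approx}~(ii) applied on successive short intervals. By comparison, this pair is defined for all $s\geq-a$, and it is analytic in $s$. The claim follows from (N2) and (N3).

It remains to remove the boundary layer $e_\delta$, which is not bounded as $\delta\to0$. Fix $t>0$, and a constant $K$ such that $z_\delta+K\geq0$ for all small $\delta$. We compare the null pair $\hat U_t(z_\delta+K+e_\delta,v^\delta)$ with $\hat U_t(z_\delta+K,v^\delta)$. By subadditivity and (\ref{eq:FK}), their components differ by at most
\begin{equation}
\label{eq:errors}
U_te_\delta\qquad\mbox{and}\qquad C\int_0^tS_s(U_{t-s}e_\delta)\,ds .
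\end{equation}
For $0\leq s\leq t$, (\ref{eq:layer}) and (H1) give
$$
S_s(U_{t-s}e_\delta)\leq CS_th_\delta=C\,\frac{S_t1-S_{t+\delta}1}{\delta}\leq C,
$$
with constants depending on $t$. By (H2) and dominated convergence, both terms in (\ref{eq:errors}) tend to $0$ bp. So $\hat U_t(b+\theta w+K,\theta v)$ is null. We let $t\downarrow0$ and use (N3).

\textbf{(ii)} Suppose first that $w\geq1$ and $\varepsilon>0$, with no other restriction on $\varepsilon$. Let $\theta$ be large and $\delta=\varepsilon/\theta$. The function $y_s=\theta^{-1}U_{\delta s}(b+\theta w)$ is uniformly bounded and solves
$$
y_s=S_{\delta s}(w+b/\theta)+\int_0^sS_{\delta(s-r)}(\delta Vy_r-\varepsilon y_r^2)\,dr .
$$
By Lemma~\ref{lem:approx}~(i), $y_s\to w/(1+\varepsilon sw)$ as $\theta\to\infty$. By (\ref{eq:FK}), the second component of $\hat U_\delta(b+\theta w,v)$ tends bp to $v/(1+\varepsilon w)^2$. We apply (i) with $\theta$, then $\hat U_\delta$, then (i) with $1/\theta$, and let $\theta\to\infty$. This proves (ii) in this case.

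For general $w$ and $0<\varepsilon<1/\|w\|$, we apply this to $w+s$ with $s$ large, and continue analytically to $s=0$. Finally we continue analytically in $\varepsilon$.

\textbf{(iii)} Take $R(x,y)=(y-b(x))^2$. Its flow, together with its derivative, is the map in (ii) with $\varepsilon=-s$. It preserves null pairs, and it preserves the condition $u\geq0$. The total nonlinearity is now $Vy-y^2+R=b^2$. By Lemma~\ref{lem:approx}~(ii), if $(u,v)$ is null and $u\geq0$, then
$$
\Big(S_tu+\int_0^tS_s(b^2)\,ds,\;e^{\lambda t}S_tv\Big)
$$
is null for small $t>0$, hence for all $t>0$ by (N2). We choose $u=b+\theta w+K$ with $K$ large. The first component becomes $b+\theta S_tw+KS_t1+\psi_t$. By (N2) we may set $K=0$. Applying (i) with $1/\theta$ gives (iii) for $s=1/\theta$, and the case $s=0$ follows from (N1).\qed

\paragraph{Proof of Lemma~\ref{lem:approx}}
By (H1), the probability that $Y_r$ is alive and close to its starting point tends to $1$ as $r\downarrow0$, locally uniformly. Hence, for $g$ bounded and jointly continuous,
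\begin{equation}
\label{eq:short}
S_rg_s-g_{s'}\to0\quad\mbox{as }r+|s-s'|\to0,
\end{equation}
boundedly and locally uniformly in $(s,x)$.

\textbf{(i)} By (\ref{eq:short}), $\sigma_sw$ solves the equation of $y^\delta$ up to an error $\epsilon_s$, which tends to $0$ boundedly and locally uniformly. Iterating the resulting integral inequality gives
$$
|y_s^\delta-\sigma_sw|\leq|\epsilon_s|+C\int_0^sS_{\delta(s-r)}|\epsilon_r|\,dr,
$$
which tends to $0$ locally uniformly.

\textbf{(ii)} Let $\varepsilon=t/n$ and $J=\sigma_\varepsilon U_\varepsilon$. On the complex ball of radius $K+2$ we have $\|Ju\|\leq\|u\|+C\varepsilon$. So, for $t_0$ small, the iterates $J^j$ with $j\leq n$ are holomorphic on the ball of radius $K+1$ and map it into the former ball. For real arguments, $|Ju-Ju'|\leq e^{C\varepsilon}S_\varepsilon|u-u'|$.

Let $y_s=U_s^Ru$, with $u$ real and $\|u\|<K+1$. The one-step error is
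$$
Jy_{j\varepsilon}-y_{(j+1)\varepsilon}=\varepsilon R(\cdot,U_\varepsilon y_{j\varepsilon})-\int_0^\varepsilon S_{\varepsilon-s}R(\cdot,y_{j\varepsilon+s})\,ds+O(\varepsilon^2).
$$
By (\ref{eq:short}), its modulus is at most $\varepsilon\epsilon_n$ for all $j<n$, where $\epsilon_n\in C_b$ and $\epsilon_n\to0$ bp. Therefore $|J^nu-y_t|\leq C\varepsilon\sum_{j<n}S_{j\varepsilon}\epsilon_n$. This tends to $0$ bp, because $S_s$ is norm-continuous for $s>0$. The derivatives converge by Vitali's theorem and Cauchy's estimate, applied to $\zeta\mapsto J^n(u+\zeta v)(x)$.\qed

\section{Multitype processes in a bounded habitat}
\label{sec:habitat}

We return to the example of Section~\ref{sec:model}. A type is \emph{accessible} from $m$ if $mS_1$ charges it. If $D$ is irreducible and $m\neq0$, all types are accessible.

\begin{thm}
\label{thm:habitat}
Let $(\Omega,D)$ and $(\tilde\Omega,\tilde D)$ be two critical or subcritical models, with thick habitats in $\RR^d$ and any numbers of types. Assume that $d\leq3$, or that $\Omega$ has $d$ flat faces with linearly independent normals.
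\begin{description}
\item[\textmd{(a)}] Suppose that both models are irreducible and subcritical. If the habitats are congruent and the matrices have the same reduced form, then $Z^\infty$ and $\tilde Z^\infty$ have the same law. In every other case, the laws of the total masses under $\PP_m^*$ and $\tilde\PP_{\tilde m}^*$ are mutually singular, for all non-zero $m$ and $\tilde m$.
\item[\textmd{(b)}] Let the matrices be reducible or not, and suppose that all types are accessible from $m$ and $\tilde m$. If the total masses under $\PP_m$ and $\tilde\PP_{\tilde m}$ have the same law, then the habitats are congruent and the matrices have the same reduced form.
\end{description}
The reduced form is determined without the assumption on $d$ or on the faces. The statements about the matrices also hold for two models without habitat.
\end{thm}

Together with Proposition~\ref{prop:long}, part (a) says that the habitat and the reduced matrix can almost surely be read from the time averages of a single conditioned trajectory.

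\paragraph{Proof of Theorem~\ref{thm:habitat}}
We use two lemmas, which are proved afterwards.

\begin{lem}
\label{lem:hyp}
A critical or subcritical model with a thick habitat, or without habitat, satisfies \textup{(H1)--(H3)}. If it is irreducible and subcritical, it satisfies \textup{(H4)}. The measure $\phi\eta$ then charges every type, and its spatial marginal is $\phi_\Omega^2\,dx$. For a thick habitat, $Q_11(x)\to0$ as $\rho(x)\to0$.
\end{lem}

Let $\cA_0$ be the smallest algebra of functions on $\Omega\sqcup\tilde\Omega$ that contains $1$ and is stable under all $Q_t$, $t>0$. No closure is taken. Its elements are bounded and real-analytic, since solutions of the heat equation are analytic in space.

\begin{lem}
\label{lem:geom}
Let $\Omega$ and $\tilde\Omega$ be as in Theorem~\ref{thm:habitat}. Suppose that two finite measures, with full support in $\Omega$ and $\tilde\Omega$ respectively, give the same integral to each $f\in\cA_0$. Then $\Omega$ and $\tilde\Omega$ are congruent.
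\end{lem}

Assume that $Z^\infty$ and $\tilde Z^\infty$ have the same law in (a), or that the total masses have the same law in (b). Put $\nu=\phi\eta$ in the first case and $\nu=mS_1$ in the second, and define $\tilde\nu$ likewise. By Theorem~\ref{thm:main}, $\nu$ and $\tilde\nu$ agree on $\cA$. They charge all types, and their spatial marginals have full support.

Since $S_t(f\otimes{\bf 1})=Q_tf\otimes{\bf 1}$, the algebra $\cA$ contains $\cA_0\otimes{\bf 1}$. By Lemma~\ref{lem:geom}, the habitats are congruent.

Now let ${\cal C}$ be the set of $g\in\RR^{k+\tilde k}$ such that $1\otimes g\in\cA$. It is an algebra containing ${\bf 1}$ and $V$. It is stable under $e^{tL}$, because
$$
1\otimes e^{tL}g=\mathop{\mbox{bp-lim}}_{\varepsilon\downarrow0}\;\frac{S_t(1\otimes g)}{\varepsilon+S_t1}
$$
and $1/(\varepsilon+S_t1)$ is a uniform limit of polynomials in $S_t1$. So ${\cal C}$ is stable under $L$, and hence under $D\oplus\tilde D$. It therefore contains the indicators of the classes of the coarsest lumping of $D\oplus\tilde D$. Each class has the same mass under $\nu$ and $\tilde\nu$, so it contains types of both models. This lumping restricts to the coarsest lumping of $D$ and to that of $\tilde D$, as one sees on the corresponding algebras. The two reduced forms are thus equal.

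It remains to prove the first assertion of (a). A positive eigenvector of the reduced form lifts to a positive eigenvector of $D$, so the Perron vector of $D$ is constant on classes. By (\ref{eq:laplace}), the total mass under $\PP_m^*$ is then that of the reduced model. The law of $Z^\infty$ does not depend on $m$, so it depends only on the reduced form and on the shape of $\Omega$. The singularity in the other cases comes from Theorem~\ref{thm:main}~(b).\qed

\begin{rem}
\textup{The reducible examples of \cite{CR} have
$$
D=\begin{pmatrix}-\alpha&\alpha\\0&-\beta\end{pmatrix},\qquad\alpha>0,\ \beta\geq0 .
$$
Suppose that the first type is present initially. If $\beta>0$, the row sums differ, and the law of $Z$ determines $\alpha$ and $\beta$. If $\beta=0$, the two types can be lumped, and $\alpha$ is invisible.}\hfill$\diamondsuit$
\end{rem}

\paragraph{Proof of Lemma~\ref{lem:hyp}}
We treat the case with a habitat. Without habitat, (H1) and (H2) are trivial and the rest is identical.

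\medskip\noindent\underline{(H1) and (H4).}
The operator $Q_\varepsilon$ is bounded from $C_b$ to $L^2$ and from $L^2$ to $C_b$. We write $Q_t=Q_\varepsilon Q_{t-2\varepsilon}Q_\varepsilon$ and use the spectral theorem for the middle factor. This gives the analyticity in $t$. It also shows that $e^{\lambda_1t}Q_t$ converges exponentially fast, in operator norm on $C_b$, to the projection on $\phi_\Omega$. The continuity at $t=0$ is clear. Since $P_t=Q_t\otimes e^{tD}$, the Perron-Frobenius theorem gives (H4) with $\lambda=\lambda_1-\mu$. Here $\phi$ and $\eta$ are the products of $\phi_\Omega$ and $\phi_\Omega dx$ with the positive right and left eigenvectors of $D$.

\medskip\noindent\underline{(H3).}
For a constant $K\geq\max(1,\|V\|)$, $U_tK$ decreases to a bounded stationary solution $\bar u\geq0$. Let $y_i=\int\phi_\Omega\bar u_i\,dx$. Then
$$
((D-\lambda_1I)y)_i=\int\phi_\Omega\bar u_i^2\,dx\geq\varepsilon y_i
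$$
for all $i$ and some $\varepsilon>0$. Hence $e^{t(D-\lambda_1I)}y\geq e^{\varepsilon t}y$. As $\mu\leq\lambda_1$, this forces $y=0$. Then $\bar u\leq P_1\bar u=0$.

\medskip\noindent\underline{Boundary values.}
Let $s_0=0$ and, as long as $B$ is alive, $s_{j+1}=s_j+\rho(B_{s_j})^2$. By thickness, $B$ survives $n$ such steps with probability at most $(1-\kappa)^n$. At each step, $\rho$ is multiplied by at most $1+|N_j|$, where the $N_j$ are i.i.d.\ Gaussian vectors. So the duration of the first $n$ steps, divided by $\rho(x)^2$, is tight. Thus $\limsup_{\rho(x)\to0}Q_11(x)\leq(1-\kappa)^n$ for every $n$.

\medskip\noindent\underline{(H2).}
Let $y_t$ solve the scalar Dirichlet problem $\partial_ty=\Delta y-y^2$ with $y_0=h_\delta$. By comparison, $U_th_\delta\leq e^{\|V\|t}y_t$. Let $I(t)=\int\phi_\Omega\,y_t\,dx$. Then $I$ is non-increasing, $I(0)\leq\lambda_1\int\phi_\Omega$, and for $R>0$
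\begin{equation}
\label{eq:energy}
\int_R^{2R}\!\!\int\phi_\Omega\,y_t^2\,dx\,dt\leq I(R)-I(2R).
\end{equation}
Thickness gives
\begin{equation}
\label{eq:strip}
\int_{\{\rho\leq s\}}\phi_\Omega\,dx\leq\frac1\kappa\int\phi_\Omega\,(1-Q_{s^2}1)\,dx\leq Cs^2 .
\end{equation}
We have $y_t(x)\leq Q_th_\delta(x)=\delta^{-1}{\bf P}_x(t<\tau\leq t+\delta)$. Hence, for $R\geq\delta$,
$$
\int_R^{2R}y_t(x)\,dt\leq{\bf P}_x(\tau\leq3R)\leq Ce^{-\rho(x)^2/(CR)} .
$$
By the Cauchy-Schwarz inequality in time and (\ref{eq:strip}),
$$
\int_R^{2R}\!\!\int\phi_\Omega\,y_t^{1/2}\,dx\,dt\leq CR^{1/2}\int\phi_\Omega\,e^{-\rho^2/(2CR)}dx\leq CR^{3/2}.
$$
We now apply H\"older's inequality to $y=(y^2)^{1/3}(y^{1/2})^{2/3}$ and use (\ref{eq:energy}):
$$
\big(R\,I(2R)\big)^3\leq\Big(\int_R^{2R}I(t)\,dt\Big)^3\leq CR^3\big(I(R)-I(2R)\big).
$$
Summing over $R=2^{-j}t$, $1\leq j\leq n$, with $2^{-n}t\geq\delta$, gives $n\,I(t)^3\leq C$. So $I(t)\to0$ as $\delta\to0$, and $y_t\to0$ in measure. Since $y_t\leq1/t$, we conclude that $y_{2t}\leq Q_ty_t\to0$ pointwise.\qed

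\paragraph{Proof of Lemma~\ref{lem:geom}}
For $x,y\in\Omega\sqcup\tilde\Omega$, we write $x\sim y$ if $f(x)=f(y)$ for all $f\in\cA_0$. A function is \emph{basic} if it is constant on the classes of $\sim$. The function $p=Q_11\in\cA_0$ is positive and vanishes at both boundaries. So the sets $\{p\geq\varepsilon\}$ are compact, and so are the classes.

\medskip\noindent\underline{Step 1: each class meets both habitats.}
Suppose that $x\in\Omega$ is equivalent to no point of $\tilde\Omega$. By compactness of $\tilde\Omega\cap\{p\geq p(x)/2\}$, there is a finite sum
$$
q=(p-p(x))^2+\sum_j(f_j-f_j(x))^2,\qquad f_j\in\cA_0,
$$
which is at least $\varepsilon>0$ on $\tilde\Omega$. The function $(\varepsilon-q)^+$ is a uniform limit of polynomials in $q$, so its two integrals are equal. But it vanishes on $\tilde\Omega$ and is positive at $x$, a contradiction. The same holds with the habitats exchanged.

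\medskip\noindent\underline{Step 2: calculus of basic functions.}
By the Stone-Weierstrass theorem applied to $\RR+p\cA_0$, a continuous basic function with compact support is a uniform limit of elements of $\cA_0$. Its image by $Q_t$ is therefore basic. Let $f$ be smooth and basic. We multiply it by a cut-off $\chi(p)$, equal to $1$ near a given class, and differentiate $Q_t(\chi(p)f)$ at $t=0$. This shows that $\Delta f$ is basic. Hence, for $f$ and $g$ smooth and basic, the functions
$$
\nabla f\cdot\nabla g=\tfrac12\big(\Delta(fg)-f\Delta g-g\Delta f\big),\qquad|\nabla^2f|^2=\tfrac12\Delta|\nabla f|^2-\nabla f\cdot\nabla\Delta f
$$
are basic. So is $\nabla^nf(\nabla g_1,\ldots,\nabla g_n)$, for all $n$ and all smooth basic $f,g_1,\ldots,g_n$. This follows by induction and polarization from the identity
\begin{align*}
\nabla^{n+1}f(\nabla g,\ldots,\nabla g)={}&\nabla g\cdot\nabla\big[\nabla^nf(\nabla g,\ldots,\nabla g)\big]\\
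&-\tfrac n2\,\nabla^nf(\nabla|\nabla g|^2,\nabla g,\ldots,\nabla g).
\end{align*}
In particular, if $x\sim y$ and $g\in\cA_0$, the functions $t\mapsto p(x+t\nabla g(x))$ and $t\mapsto p(y+t\nabla g(y))$ have the same Taylor series at $0$. By analyticity,
\begin{equation}
\label{eq:normal}
p(x+\nabla g(x))=p(y+\nabla g(y)),
\end{equation}
provided that both segments stay in the habitats.

\medskip\noindent\underline{Step 3: the generic classes.}
Let $r$ be the largest dimension of the space $\{\nabla f(x):f\in\cA_0\}$, as $x$ varies. We have $r\geq1$, since $p$ is not constant. Choose $f_1,\ldots,f_r\in\cA_0$ whose gradients are independent at some point. Their Gram matrix $(g_{ij})$ is basic. By Step~1, it is invertible at two equivalent points $x_0\in\Omega$ and $\tilde x_0\in\tilde\Omega$. We denote its inverse by $(g^{ij})$.

Where $(g_{ij})$ is invertible, the maximality of $r$ implies that every $f\in\cA_0$ is locally constant on the fibers of $(f_1,\ldots,f_r)$. So the class of $x_0$ is a compact submanifold of dimension $\ell=d-r$, and the $\nabla f_j$ span its normal spaces. Let $M\subset\Omega$ and $\tilde M\subset\tilde\Omega$ be its connected components through $x_0$ and $\tilde x_0$. If $\ell\geq1$, the mean curvature vector $H$ satisfies
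$$
H\cdot\nabla f_j=-\Delta f_j+\sum_{i,l}g^{il}\,\nabla^2f_j(\nabla f_i,\nabla f_l).
$$
By Step~2, the numbers $H\cdot\nabla f_j$, and hence $|H|$, are constant on $M\cup\tilde M$. We show that one of the following holds:
\begin{itemize}
\item $\ell=0$;
\item $M$ and $\tilde M$ are round spheres of dimension $\ell$, and along each of them $\nabla f_j=\alpha_jH+c_j$, where $c_j$ is a constant vector and the number $\alpha_j$ is the same for both.
\end{itemize}

\emph{Flat faces.} Take a small open subset of $\Omega$ close to a flat face with normal ${\bf e}$. There $\rho$ is affine with gradient ${\bf e}$, and
$$
\rho(x)^2=\lim_{t\downarrow0}\,-4t\log(1-Q_t1(x)).
$$
Indeed, ${\bf P}_x(\tau\leq t)$ is at most the probability of leaving the ball of radius $\rho(x)$ before time $t$. It is at least the probability that the free motion lies, at time $t$, in a half-ball behind the face. So $\rho$ is basic on this set. Consequently ${\bf e}\wedge\nabla f_1\wedge\dots\wedge\nabla f_r$ vanishes there, hence on all of $\Omega$ by analyticity. If there are $d$ independent normals, this forces $r=d$, that is $\ell=0$.

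\emph{The case $r=1<d$.} Here $M$ and $\tilde M$ are compact connected embedded hypersurfaces with constant mean curvature. By Alexandrov's theorem \cite{Al}, they are round spheres. The claim holds with $c_1=0$.

\emph{The case $d=3$, $r=2$.} Here $M$ is a closed curve of constant curvature $|H|>0$. Let $({\bf t},{\bf n},{\bf b})$ be its Frenet frame and $\varsigma$ its torsion. Write $\nabla f_j=\alpha_jH+\beta_j{\bf b}$. The number $\alpha_j=H\cdot\nabla f_j/|H|^2$ is constant. So is $|\nabla f_j|$, and hence so is $\beta_j$ along $M$. Differentiating $\nabla f_1$ along $M$ gives
$$
|\nabla^2f_1|^2=\alpha_1^2|H|^4+2\varsigma^2|\nabla f_1|^2+\sum_{i,j,l,n}g^{ij}g^{ln}\,\nabla^2f_1(\nabla f_i,\nabla f_l)\,\nabla^2f_1(\nabla f_j,\nabla f_n).
$$
By Step~2, $\varsigma$ is constant. A helix with non-zero torsion is not closed, so $M$ is a circle and ${\bf b}$ is constant. The same applies to $\tilde M$.

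These cases cover all the possibilities allowed by the lemma.

\medskip\noindent\underline{Step 4: the rigid motion.}
As the Gram matrices agree, there is an orthogonal map $O$ with $O\nabla f_j(x_0)=\nabla f_j(\tilde x_0)$ for all $j$. Let $\Psi(x)=\tilde x_0+O(x-x_0)$. If $\ell\geq1$, $O$ also matches the tangent spaces and the mean curvature vectors at $x_0$ and $\tilde x_0$, and these data determine the spheres. By Step~3 we obtain, in all cases,
$$
\Psi(M)=\tilde M,\qquad O\nabla f_j(x)=\nabla f_j(\Psi(x))\quad\mbox{for }x\in M .
$$
The points $x+\sum_js_j\nabla f_j(x)$, with $x\in M$ and $s$ small, fill a neighborhood of $x_0$. By (\ref{eq:normal}) with $g=\sum_js_jf_j$, we have $p=p\circ\Psi$ on this neighborhood.

By analyticity, this identity holds on the component $W$ of $\Omega\cap\Psi^{-1}(\tilde\Omega)$ that contains $x_0$. At a point of $\partial W$, one of $p$ and $p\circ\Psi$ tends to $0$, hence both do. Such a point lies neither in $\Omega$ nor in $\Psi^{-1}(\tilde\Omega)$. Both sets are connected, so both are equal to $W$. Thus $\Psi(\Omega)=\tilde\Omega$.\qed

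\section{Two habitats with the same total mass}
\label{sec:counter}

The geometric assumption of Theorem~\ref{thm:habitat} cannot be dropped. In high dimension, the classes of $\sim$ may be placed in space in different ways.

Identify $\RR^8$ with pairs of quaternions. For $(t,q)\in\RR\times\mathbb{H}=\RR^5$, the map $(x,y)\mapsto(tx+qy,\bar qx-ty)$ is symmetric, and its square is $(t^2+|q|^2)I$. The standard basis of $\RR^5$ thus gives five symmetric anticommuting involutions $C_1,\ldots,C_5$ of $\RR^8$. A direct computation shows that $C_1\cdots C_5=-I$. On $\RR^{16}$ we set
$$
A_i^\pm=C_i\oplus(\pm C_i),\qquad q^\pm_0(z)=|z|^2,\qquad q_i^\pm(z)=z\cdot A_i^\pm z\quad(1\leq i\leq5),
$$
and
$$
\Omega_\pm=\Big\{z\in\RR^{16}:\;|z|^4+\varepsilon\sum_{i=1}^5q_i^\pm(z)^2<1\Big\}.
$$
For small $\varepsilon>0$, these are convex domains with analytic boundary, since they are smooth perturbations of the ball.

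\begin{thm}
\label{thm:counter}
The habitats $\Omega_+$ and $\Omega_-$ are not congruent. However, for the monotype process with $D=0$ started from $\delta_0$, the total mass has the same law in both. This holds with or without conditioning on remote survival.
\end{thm}

\paragraph{Proof}
For both signs and $1\leq i,j\leq5$, we have $\Delta q_0=32$, $\Delta q_i=0$ and
$$
|\nabla q_0|^2=4q_0,\qquad\nabla q_0\cdot\nabla q_i=4q_i,\qquad\nabla q_i\cdot\nabla q_j=4\delta_{ij}q_0 .
$$
So $\Delta$ acts on polynomials in $q=(q_0,\ldots,q_5)$ by a formula that does not depend on the sign. The same is true of $e^{t\Delta}$, which acts by a finite series. By the Markov property, the mixed moments of the process $q^\pm(B)$ depend only on $q^\pm(B_0)$, and not on the sign. They determine its law, because quadratic forms in Gaussian vectors have some exponential moments.

Both habitats are defined by the same condition on $q$. Hence the functions on $\Omega_+\sqcup\Omega_-$ that depend only on $q$ form a bp-closed algebra stable under $Q_t$, which contains $\cA$. Every $f\in\cA$ thus takes the same value at the two origins, and Theorem~\ref{thm:main}~(a) gives the equality of the unconditioned laws. Taking $f=Q_t1$ shows that $\lambda_1$ is the same for both habitats. The function $\lim_te^{\lambda_1t}Q_t1$ belongs to $\cA$ and is proportional to $\phi$ on each of them. We may use it in place of $\phi$ in (\ref{eq:Pstar}), and then (\ref{eq:laplace}) gives the equality of the conditioned laws.

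Both habitats are bounded and symmetric about $0$. A congruence would therefore be an orthogonal map exchanging the quartic forms $\sum_{i\geq1}(q_i^\pm)^2$. Such a quartic form is a symmetric $4$-tensor, and so defines a quadratic form on symmetric matrices $N$. Up to the factor $1/3$, this form is
$$
\sum_{i=1}^5\Big(({\rm tr}\,A_iN)^2+2\,{\rm tr}(A_iNA_iN)\Big)\;\geq\;-10\,{\rm tr}\,N^2 .
$$
By the Cauchy-Schwarz inequality, equality holds exactly when $N$ anticommutes with all the $A_i$. For the sign $-$, the matrix that exchanges the two copies of $\RR^8$ does so. For the sign $+$, such an $N$ would anticommute with $A_1^+\cdots A_5^+=-I$, so $N=0$. The two quartic forms are therefore not orthogonally equivalent.\qed

\begin{rem}
\textup{For $4\leq d\leq15$, we have not determined whether the total mass distinguishes all thick habitats; Theorem~\ref{thm:main} reduces this to a question about $\cA_0$. Our results are uniqueness statements. They give no bound on the length of the record needed to recover $D$ or $\Omega$ with a given accuracy.}\hfill$\diamondsuit$
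\end{rem}

\end{document}
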